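\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prb}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}\mathrm{P}}
\newcommand{\Prob}{{\mathbb P}}
\renewcommand{\phi}{\varphi}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\crra}{\operatorname{cr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\width}{\operatorname{width}}

\title{Fitting the centroids of two convex bodies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In how many ways can a projective transformation give two nested convex bodies the same centroid? Izmestiev proved that there is always at least one, and that modulo affine maps there is only one if the Hilbert width of the inner body is below a sharp constant depending on the dimension. Dually, this is an existence and uniqueness theorem for the Santal\'o point of a pair.

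We give a short proof of this theorem. Morse theory is replaced by the monotonicity of a Wronskian on a segment. The two sharp inequalities between the moment of inertia and the width, originally obtained by symmetrizations and an infinite sequence of rearrangements, are each proved by a single hyperplane cut. The argument also shows that uniqueness persists at the critical width.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setup}
The subject of this note is a question from \cite{Izm14}:
\begin{quote}
Let one convex body lie in the interior of another. Can their centroids be brought together by a projective transformation, and in how many ways?
\end{quote}
A convex body is a compact convex set $K \subset \R^d \subset \RP^d$ with non-empty interior; its centroid is denoted by $\gamma(K)$. Throughout, $K_1$ and $K_2$ are convex bodies with $K_2 \subset \inn K_1$. We say that a projective transformation $\phi$ \emph{fits the centroids} if
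\[
\phi(K_1) \subset \R^d \quad\text{and}\quad \gamma(\phi(K_1)) = \gamma(\phi(K_2)).
\]
Both conditions survive post-composition with an affine transformation, and uniqueness is always understood modulo this operation.

The relative size of the bodies is measured by means of the cross-ratio $\crra(p,q;a,b) = \frac{(p-a)(q-b)}{(p-b)(q-a)}$.

\begin{dfn}
\label{dfn:Width}
For a projective subspace $\alpha$ of codimension two that misses $K_1$, let $\ell_i, m_i$ be the two support hyperplanes of $K_i$ through $\alpha$, labeled so that $\ell_1, \ell_2, m_2, m_1$ follow each other in the pencil. The \emph{maximum Hilbert width} of the pair is
\[
\width_{K_1}(K_2) := \sup_\alpha \frac12 \log \crra(m_2,\ell_2;\ell_1,m_1).
\]
\end{dfn}

For $d=1$ the four hyperplanes are the endpoints of the two segments. For $d \ge 2$ one may leave out, as is done in \cite{Izm14}, the subspaces $\alpha$ lying at infinity: they are limits of the others, and the cross-ratio is continuous in $\alpha$.

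\subsection{Two convex bodies}
We prove the following result, which is \cite[Theorem 6]{Izm14}. Put
\[
\kappa_d := \sqrt{\frac{6}{(d+1)(d+2)}}.
\]

\begin{thm}[Izmestiev]
\label{thm:Main}
Let $K_2 \subset \inn K_1$ be convex bodies in $\R^d$.
\begin{enumerate}
\item[(a)] Some projective transformation fits their centroids.
\item[(b)] This transformation is unique, provided that
\begin{equation}
\label{eqn:Bound}
\width_{K_1}(K_2) < \log\frac{1+\kappa_d}{1-\kappa_d}.
\end{equation}
(For $d=1$ the right hand side is $+\infty$.)
\item[(c)] For $d \ge 2$ the constant in \eqref{eqn:Bound} cannot be increased. Namely, let
\[
K_1 = \Big\{x \;\Big|\; \sum_{j=1}^d |x_j| \le 1\Big\}, \qquad K_2 = \prod_{j=1}^d [-a_j,a_j],
\]
where $a_j > 0$, $a_1 > \kappa_d$, and $r := \sum_j a_j < 1$. Then the transformation is not unique, and $\width_{K_1}(K_2) = \log\frac{1+r}{1-r}$.
\end{enumerate}
\end{thm}

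In Proposition \ref{prp:Limit} we add that (b) remains true when \eqref{eqn:Bound} is an equality.

To state the dual version, write $L^\circ := \{x \mid \langle x,z\rangle \ge -1 \ \forall z \in L\}$. For convex bodies $L_2 \subset \inn L_1$, a \emph{Santal\'o point of the pair} is a point $y \in \inn L_2$ for which $(L_1-y)^\circ$ and $(L_2-y)^\circ$ have a common centroid. The Hilbert distance between $p,q \in \inn L_1$ is $\frac12|\log\crra(p,q;a,b)|$, where $[a,b]$ is the chord of $L_1$ through $p$ and $q$.

\begin{cor}[{\cite[Corollary 1.5]{Izm14}}]
\label{cor:Santalo}
Every pair of convex bodies $L_2 \subset \inn L_1$ has a Santal\'o point. There is only one if the diameter of $L_2$ in the Hilbert metric of $L_1$ is less than $\log\frac{1+\kappa_d}{1-\kappa_d}$.
\end{cor}

\subsection{Comparison with the original proof}
The only earlier proof of Theorem \ref{thm:Main} known to us is that of \cite{Izm14}, and we keep its outline. The solutions are the critical points of a ratio of volumes; second derivatives of the volumes are moments of inertia; moments are compared through widths, and widths through cross-ratios. The statements of Lemmas \ref{lem:Lower}--\ref{lem:CR} and the extremal example also come from there. The simplification is in the three steps that carry the work.

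First, uniqueness is derived in \cite{Izm14} from a local statement at the critical points by Morse theory. We join two supposed solutions by a segment and observe that a Wronskian is strictly monotone on it and vanishes at both ends.

Second, the inequalities between the moment of inertia and the width are obtained in \cite[Lemma 6.4]{Izm14} by passing to a body of revolution. The lower bound then takes a Steiner symmetrization and a comparison with a double cone. The upper bound takes two kinds of mass rearrangement, alternated infinitely often, and a passage to the limit. Here each bound is obtained by cutting a body in two.

Third, we differentiate the volume directly in $\R^d$, so that cones in $\R^{d+1}$, their sections, and exponential integrals over them are not needed.

No lemma of \cite{Izm14} is used without proof. Beyond calculus and elementary convexity we rely only on Brunn's theorem, which the original proof also needs, for the convexity of the body of revolution.

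\subsection{Plan of the paper}
Section \ref{sec:Vol} contains the formulas for the volume of a projective image, and Section \ref{sec:Var} the inequalities. Theorem \ref{thm:Main} is proved in Section \ref{sec:Proof}. Section \ref{sec:Compl} treats the critical width, the Santal\'o point, and the case of a ball, and Section \ref{sec:Open} states a problem.

\section{Volumes of projective images}
\label{sec:Vol}

\subsection{The space of parameters}
Place the origin in $\inn K_2$. Modulo affine maps, a projective transformation is the same thing as the hyperplane it sends to infinity, and this hyperplane has to miss $K_1$. Hence the classes of transformations with $\phi(K_1) \subset \R^d$ are represented, once each, by
\[
\phi_y(x) := \frac{x}{1+\langle x,y\rangle}, \qquad y \in \Omega := \{y \mid 1+\langle x,y\rangle > 0 \ \ \forall x \in K_1\}.
\]
The set $\Omega = \inn K_1^\circ$ is open, bounded and convex. For $y \in \Omega$ the images $\phi_y(K_2) \subset \inn\phi_y(K_1)$ are again convex bodies.

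The Jacobian of $\phi_y$ is $(1+\langle x,y\rangle)^{-(d+1)}$. Thus
\begin{equation}
\label{eqn:Vol}
V_i(y) := \vol(\phi_y(K_i)) = \int_{K_i} \frac{dx}{(1+\langle x,y\rangle)^{d+1}}.
\end{equation}
We will work with the positive smooth functions
\[
w_i := V_i^{-1/(d+1)}, \quad i = 1,2.
\]

\subsection{Derivatives and boundary behavior}
For a convex body $K$ and a vector $u \ne 0$, regard $\langle x,u\rangle$ as a random variable, with $x$ uniformly distributed in $K$. Its variance and the length of its range are
\begin{gather*}
\Var_u(K) := \frac1{\vol(K)}\int_K \langle x-\gamma(K),u\rangle^2\,dx,\\
W_u(K) := \max_{x\in K}\langle x,u\rangle - \min_{x\in K}\langle x,u\rangle.
\end{gather*}
For a unit vector $u$ these are the normalized moment of inertia and the width.

\begin{lem}
\label{lem:Der}
For all $y \in \Omega$ and $u \ne 0$,
\[
D_u w_i = \langle \gamma(\phi_y(K_i)),u\rangle\, w_i, \qquad
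D_u^2 w_i = -(d+2)\Var_u(\phi_y(K_i))\, w_i.
\]
\end{lem}
\begin{proof}
Drop the index $i$, denote $D_u$ by a prime, and let $\mu$ and $\sigma^2$ be the mean and the variance of $\langle\,\cdot\,,u\rangle$ on $\phi_y(K)$. Up to a constant, each differentiation of \eqref{eqn:Vol} multiplies the integrand by $\langle\phi_y(x),u\rangle$. Changing variables back to $\phi_y(K)$, we get
\[
V' = -(d+1)\mu V, \qquad V'' = (d+1)(d+2)(\sigma^2+\mu^2)V.
\]
The first equation says that $w' = \mu w$. Differentiating it and comparing with the second gives $\mu' = -(d+2)\sigma^2-\mu^2$. Hence $w'' = (\mu'+\mu^2)w = -(d+2)\sigma^2 w$.
\end{proof}

\begin{lem}
\label{lem:Bdry}
The ratio $w_1(y)/w_2(y)$ tends to $0$ as $y \to \partial\Omega$.
\end{lem}
\begin{proof}
Since $K_2 \subset \inn K_1$, the function $1+\langle x,y\rangle$ is positive on the compact set $K_2\times\overline\Omega$. So $V_2$ is bounded on $\Omega$, and we have to show that $V_1 \to \infty$.

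Let $M$ be an upper bound for $1+\langle x,y\rangle$ on $K_1\times\Omega$. Given $y \in \Omega$, let $\varepsilon \in (0,1]$ be the minimum of $1+\langle x,y\rangle$ over $K_1$, attained at a point $p$. On the subset $(1-\varepsilon)p+\varepsilon K_1$ of $K_1$ we have $1+\langle x,y\rangle \le (1+M)\varepsilon$. Therefore
\[
V_1(y) \ge \frac{\varepsilon^d\vol(K_1)}{((1+M)\varepsilon)^{d+1}},
\]
and $\varepsilon \to 0$ as $y\to\partial\Omega$.
\end{proof}

\begin{rem}
Formula \eqref{eqn:Vol} and the blow-up of the volume are classical in the theory of the Santal\'o point, see \cite[Section 1.1]{FMZ23}. Lemma \ref{lem:Der} is a form of the known expressions for the derivatives of $\log V$, see \cite[Lemma 6.3]{Izm14} and \cite[Section 2]{Kla18}. The purpose of the exponent $-1/(d+1)$ is to remove the centroid from the second derivative.
\end{rem}

\section{Variance vs.\ width}
\label{sec:Var}

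\subsection{The lower bound: moving two pieces apart}

\begin{lem}
\label{lem:Lower}
For every convex body $K \subset \R^d$ and every $u \ne 0$,
\[
\Var_u(K) \ge \frac{W_u(K)^2}{2(d+1)(d+2)} = \frac{\kappa_d^2\,W_u(K)^2}{12}.
\]
Equality holds for the standard cross-polytope and $u = e_1$.
\end{lem}
\begin{proof}
Put $X(x) = \langle x-\gamma(K),u\rangle$ and $W = W_u(K)$, and choose $p,q\in K$ with $X(q)-X(p)=W$. For $0<s<1$ let
\[
A = (1-s)K + s\,\frac{p+q}2, \qquad v = s\,\frac{q-p}2.
\]
By convexity, both $A+v$ and $A-v$ lie in $K$. Translate $A\cap\{X\ge0\}$ by $v$, and $A\cap\{X<0\}$ by $-v$. We obtain two disjoint subsets of $K$ on which $|X| \ge sW/2$. Their total volume is $(1-s)^d\vol(K)$, so that
\begin{equation}
\label{eqn:Tail}
\Prob(|X| \ge sW/2) \ge (1-s)^d.
\end{equation}
Consequently,
\[
\Var_u(K) = \int_0^\infty 2t\,\Prob(|X|\ge t)\,dt \ge \frac{W^2}2\int_0^1 s(1-s)^d\,dt = \frac{W^2}{2(d+1)(d+2)}.
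\]
For the cross-polytope and $u=e_1$ we have $|X| \le W/2 = 1$, and \eqref{eqn:Tail} is an equality.
\end{proof}

\subsection{The upper bound: halving the width}
\emph{Brunn's theorem} says that for a convex body $K \subset \R^d$, $d\ge2$, the function
\[
t \mapsto \vol_{d-1}\big(K\cap\{\langle x,u\rangle = t\}\big)^{1/(d-1)}
\]
is concave on its support; it is the Brunn--Minkowski inequality \cite[Section 7.1]{Sch14} applied to parallel sections. We only need the consequence that the density of $\langle x,u\rangle$ on $K$ is positive and log-concave in the interior of its range. For $d=1$ this holds too, the density being constant.

\begin{lem}
\label{lem:Upper}
For every convex body $K \subset \R^d$ and every $u \ne 0$,
\[
\Var_u(K) \le \frac{W_u(K)^2}{12}.
\]
\end{lem}
\begin{proof}
Let $c$ be the supremum of $\Var_u(K)/W_u(K)^2$ over all $K$ and $u$. Clearly $c \le 1$. Take any $K$ and $u$; after translating $K$ and scaling $u$, the range of $X=\langle x,u\rangle$ is $[-1,1]$. The hyperplane $X=0$ cuts $K$ into convex bodies $K_\pm = K \cap \{\pm X \ge 0\}$ with $W_u(K_\pm)=1$. Let $\mu_\pm$ be the mean of $X$ on $K_\pm$. We claim that
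\begin{equation}
\label{eqn:Gap}
0 \le \mu_+-\mu_- \le 1.
\end{equation}

The first inequality is obvious. For the second, let $g$ be the density of $X$ on $K$. The variables $X$ on $K_+$ and $X+1$ on $K_-$ have probability densities $f_+$ and $f_-$ on $(0,1)$, proportional to $g(t)$ and to $g(t-1)$. Since $\log g$ is concave, $f_+/f_-$ is non-increasing. So there is $t_0 \in [0,1]$ such that $f_+\ge f_-$ to the left of $t_0$ and $f_+\le f_-$ to the right. Then
\[
\mu_+-(\mu_-+1) = \int_0^1 (t-t_0)\big(f_+(t)-f_-(t)\big)\,dt \le 0,
\]
which proves \eqref{eqn:Gap}.

With $\theta = \vol(K_+)/\vol(K)$, the law of total variance now gives
\[
\Var_u(K) = \theta\Var_u(K_+) + (1-\theta)\Var_u(K_-) + \theta(1-\theta)(\mu_+-\mu_-)^2 \le c+\frac14.
\]
As $W_u(K)^2=4$, taking the supremum yields $4c\le c+\frac14$, that is, $c\le\frac1{12}$.
\end{proof}

\begin{rem}
The ingredients of these two proofs are standard. A homothetic copy of $K$ inside the intersection of two translates of $K$ is the starting point of the Rogers--Shephard inequality \cite{RS57}. The proof of \eqref{eqn:Gap} is the usual comparison of two distributions with a monotone likelihood ratio; for its connection with log-concavity see \cite{SW14}. We do not know an earlier source for the two cutting arguments themselves.
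\end{rem}

\subsection{Widths of projective images}

\begin{lem}
\label{lem:CR}
For all $y\in\Omega$ and $u\ne0$, the ratio $\rho = W_u(\phi_y(K_2))/W_u(\phi_y(K_1))$ satisfies
\[
\log\frac{1+\rho}{1-\rho} \le \width_{K_1}(K_2).
\]
\end{lem}
\begin{proof}
Scale and shift the function $\langle\,\cdot\,,u\rangle$ so that its ranges on $\phi_y(K_1)$ and $\phi_y(K_2)$ become $[0,1]$ and $[a,1-b]$. Here $a,b>0$ and $a+b = 1-\rho$. The level hyperplanes at $0,a,1-b,1$ meet at infinity, so their preimages under $\phi_y$ form one of the quadruples in Definition \ref{dfn:Width}. By projective invariance, its cross-ratio is
\[
\frac{(1-a)(1-b)}{ab} = 1+\frac{\rho}{ab} \ge 1+\frac{4\rho}{(1-\rho)^2} = \left(\frac{1+\rho}{1-\rho}\right)^2. \qedhere
\]
\end{proof}

\section{Fitting the centroids}
\label{sec:Proof}
Call $y\in\Omega$ a \emph{solution} if $\phi_y$ fits the centroids.

\subsection{Existence and uniqueness}

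\begin{proof}[Proof of Theorem \ref{thm:Main}(a)]
By Lemma \ref{lem:Bdry}, the positive function $w_1/w_2$ attains its maximum in $\Omega$. By Lemma \ref{lem:Der},
\[
\grad\log\frac{w_1}{w_2} = \gamma(\phi_y(K_1))-\gamma(\phi_y(K_2)),
\]
so a point of maximum is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(b)]
Under the assumption \eqref{eqn:Bound}, the ratio $\rho$ in Lemma \ref{lem:CR} is always less than $\kappa_d$. By Lemmas \ref{lem:Upper} and \ref{lem:Lower}, for all $y \in \Omega$ and $u \ne 0$ we have
\begin{equation}
\label{eqn:Chain}
\Var_u(\phi_y(K_2)) \le \frac{W_u(\phi_y(K_2))^2}{12} < \frac{\kappa_d^2W_u(\phi_y(K_1))^2}{12} \le \Var_u(\phi_y(K_1)).
\end{equation}
Suppose that $y_0$ and $y_0+u$ are two different solutions. Restrict $w_1$ and $w_2$ to the segment $y = y_0+tu$, $0 \le t \le 1$, and, as in Sturm's comparison theorem, form the Wronskian $\Delta = w_1'w_2-w_1w_2'$. Since $\Delta' = w_1''w_2-w_1w_2''$, Lemma \ref{lem:Der} gives
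\begin{align}
\Delta &= w_1w_2\,\big\langle\gamma(\phi_y(K_1))-\gamma(\phi_y(K_2)),u\big\rangle, \label{eqn:Wr}\\
\Delta' &= (d+2)\,w_1w_2\,\big(\Var_u(\phi_y(K_2))-\Var_u(\phi_y(K_1))\big). \label{eqn:WrDer}
\end{align}
By \eqref{eqn:Wr} we have $\Delta(0)=\Delta(1)=0$. By \eqref{eqn:WrDer} and \eqref{eqn:Chain}, $\Delta$ is strictly decreasing. This is a contradiction.
\end{proof}

\subsection{A box inside the cross-polytope}

\begin{proof}[Proof of Theorem \ref{thm:Main}(c)]
Both bodies are symmetric about the origin, so $y=0$ is a solution. By the equality case in Lemma \ref{lem:Lower},
\[
\Var_{e_1}(K_1) = \frac{\kappa_d^2}3 < \frac{a_1^2}3 = \Var_{e_1}(K_2).
\]
The identities \eqref{eqn:Wr} and \eqref{eqn:WrDer} hold along any line, and along $y=te_1$ they give $\Delta(0)=0$ and $\Delta'(0)>0$. Thus $(w_1/w_2)' = \Delta/w_2^2$ is positive for small $t>0$. The maximum of $w_1/w_2$ is therefore attained at a point $y \ne 0$, which is a second solution.

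It remains to find the Hilbert width. Given a quadruple as in Definition \ref{dfn:Width}, write $\ell_1=\{f=0\}$ and $m_1=\{g=0\}$ with affine functions $f,g$ normalized by $f(0)=g(0)=1$. These functions are non-negative on $K_1=-K_1$, hence take values in $[0,2]$ there, and in $[1-r,1+r]$ on $K_2\subset rK_1$. The quotient $f/g$ is a projective coordinate on the pencil, with values $0$ at $\ell_1$ and $\infty$ at $m_1$. Hence
\[
\crra(m_2,\ell_2;\ell_1,m_1) = \frac{\max_{K_2} f/g}{\min_{K_2} f/g} \le \left(\frac{1+r}{1-r}\right)^2.
\]
Equality holds for $f=1+\sum_j x_j$ and $g=1-\sum_j x_j$. So $\width_{K_1}(K_2)=\log\frac{1+r}{1-r}$. Finally, $\kappa_d<1$ for $d\ge2$, and every $r\in(\kappa_d,1)$ occurs for suitable $a_j$. Thus no larger constant is possible in \eqref{eqn:Bound}.
\end{proof}

\section{Complements}
\label{sec:Compl}

\subsection{If the width is critical}

\begin{prp}
\label{prp:Limit}
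The transformation fitting the centroids is also unique if equality holds in \eqref{eqn:Bound}.
\end{prp}
\begin{proof}
Now \eqref{eqn:Chain} holds with $\le$ in place of $<$. On a segment between two solutions, $\Delta$ is non-increasing and vanishes at the ends. Hence it vanishes identically, and $w_1/w_2$ is a positive constant on the segment. By \eqref{eqn:Vol}, this ratio is real-analytic on the whole chord of $\Omega$ that contains the segment. So it is constant on the chord, contrary to Lemma \ref{lem:Bdry}.
\end{proof}

Together with Theorem \ref{thm:Main}, this shows that a given value of the Hilbert width guarantees uniqueness if and only if it is at most $\log\frac{1+\kappa_d}{1-\kappa_d}$.

\subsection{The Santal\'o point of a pair}
The passage to the dual statement is the one from \cite{Izm14}.

\begin{proof}[Proof of Corollary \ref{cor:Santalo}]
Place the origin in $\inn L_2$ and put $K_1=L_2^\circ$, $K_2=L_1^\circ$. Then $K_2\subset\inn K_1$ and $\Omega=\inn L_2$. The identity
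\[
1+\langle\phi_y(x),z-y\rangle = \frac{1+\langle x,z\rangle}{1+\langle x,y\rangle}
\]
shows that $\phi_y(K_i)^\circ = K_i^\circ-y$, and hence $\phi_y(K_i) = (K_i^\circ-y)^\circ$. So the Santal\'o points of the pair are exactly the solutions.

Polarity takes the pencils of Definition \ref{dfn:Width} to the lines meeting $\inn L_2$. It takes the four support hyperplanes to the four points where the line crosses $\partial L_1$ and $\partial L_2$, and it preserves cross-ratios. Thus $\width_{K_1}(K_2)$ is the supremum of the Hilbert lengths of the chords of $L_2$, that is, the Hilbert diameter of $L_2$ in $L_1$. Now apply Theorem \ref{thm:Main}.
\end{proof}

\subsection{If one of the bodies is an ellipsoid}
The images of an ellipsoid under the maps $\phi_y$ are ellipsoids, and every ellipsoid $E$ satisfies
\[
\Var_u(E) = \frac{W_u(E)^2}{4(d+2)}.
\]
Using this in \eqref{eqn:Chain} instead of Lemma \ref{lem:Lower}, we may replace $\kappa_d$ by $\sqrt{3/(d+2)}$ when $K_1$ is an ellipsoid. Using it instead of Lemma \ref{lem:Upper}, we may replace $\kappa_d$ by $\sqrt{2/(d+1)}$ when $K_2$ is an ellipsoid. These are the uniqueness bounds of \cite[Theorems 7 and 8]{Izm14}. The proof of Proposition \ref{prp:Limit} covers their critical cases as well.

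\section{An open question}
\label{sec:Open}
Let $d \ge 2$. For a fixed outer body $K_1$, let $\kappa(K_1)$ be the supremum of all $\kappa<1$ such that $\width_{K_1}(K_2)<\log\frac{1+\kappa}{1-\kappa}$ implies uniqueness. This is a projective invariant of $K_1$. By Theorem \ref{thm:Main}, its minimum is $\kappa_d$ and is attained by the cross-polytope.

\begin{prb}
Which convex bodies maximize $\kappa(K_1)$? Is the ball one of them?
\end{prb}

\end{document}
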